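\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bC{\mathbb{C}}
\def\bG{\mathbb{G}}
\def\cO{\mathcal{O}}
\def\ol{\overline}
\def\bbQ{\overline{\mathbb{Q}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Absolute sets of rigid local systems via generic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Absolute set, rigid local system, generic point, Deligne extension.}

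\begin{abstract}
A theorem of Budur, Lerer and Wang says that, for cohomologically rigid simple local systems, the Budur--Wang conjecture on absolute sets comes down to Simpson's conjecture on geometric origin. We give a short proof that uses no moduli space or stack of connections. The main point is that the very general members of an irreducible family of local systems are conjugate to one another, as algebraic connections, under automorphisms of $\bC$. We also repair the original argument for Zariski closures of sets of absolute points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M_B(X,r)$ be the moduli space of semisimple local systems of rank $r$ on a smooth complex variety $X$. A field automorphism $\sigma$ of $\bC$ carries regular flat connections on $X$ to regular flat connections on the conjugate variety $X^\sigma$. Passing to horizontal sections, one gets a bijection
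$$M_B(X,r)\longrightarrow M_B(X^\sigma,r),\qquad L\mapsto L^\sigma,$$
which is in general not continuous. A subset $S$ is \emph{absolute $\bbQ$-constructible}, or for short \emph{absolute}, if all the sets $S^\sigma$ are $\bbQ$-constructible. This notion is due to Budur and Wang \cite{BW}, following Simpson \cite{S}. Their conjecture, in the form given to it in \cite{BLW}, concerns an absolute set $M\subset M_B(X,r)$.

\begin{conj}[Conjecture A for $M$]\label{conjA}\leavevmode
\begin{enumerate}
\item[A1.] Every absolute subset of $M$ is a Boolean combination of absolute closed subsets of $M$, and its closure in $M$ is absolute closed. The irreducible components of an absolute closed subset of $M$ are absolute closed.
\item[A2.] In every absolute subset of $M$ the absolute points are Zariski dense.
\item[A3.] The absolute points of $M$ are exactly its points of geometric origin \cite[6.2.4]{BBD}.
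\item[A4.] If $Z$ is the Zariski closure in $M$ of a set of absolute points, there is a $\bbQ$-pseudo-isomorphism from $Z$ onto an absolute subset of some $M_B(X',r')$ under which the absolute points of the two sets correspond.
\end{enumerate}
\end{conj}

The conjecture is true for $r=1$ by \cite{BW}. For the whole moduli space, A2 and A3 cannot both hold in general \cite{LL}.

Suppose that $X$ is quasi-projective, with a fixed good compactification. Call a local system \emph{quasi-unipotent} if its determinant has finite order and the eigenvalues of its monodromy at infinity are roots of unity. Our purpose is to give a simpler proof of the main theorem of \cite{BLW}.

\begin{theorem}[{\cite[Theorem 1.3]{BLW}}]\label{thmMain}
Let $M=M_B^{cohrig}(X,r)$ be the set of cohomologically rigid simple local systems of rank $r$. Then A1, A2 and A4 are true for $M$. The absolute points of $M$ are its quasi-unipotent points, and A3 for $M$ is equivalent to Simpson's conjecture that these are of geometric origin.
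\end{theorem}

Most of the work in \cite{BLW} goes into A1, which is proved there for simple local systems. Our argument needs neither rigidity nor simplicity.

\begin{theorem}\label{thmA1}
Let $S\subset M_B(X,r)$ be absolute, and let $Z_1,\ldots,Z_m$ be the irreducible components of $\ol S$. Then for every $\sigma$ the sets $Z_1^\sigma,\ldots,Z_m^\sigma$ are the irreducible components of $\ol{S^\sigma}$. Consequently A1 is true for every absolute set $M$.
\end{theorem}

The proof of A1 in \cite{BLW} rests on the moduli spaces of semistable logarithmic connections of Nitsure and Simpson, on the theorem of \cite{NS,N} that the Riemann--Hilbert map is a local isomorphism on a suitable locus, and on an algebraicity theorem of \cite{BW} for inverse images of absolute sets. It then transports closures, singular loci and connected components one after the other. Bakker, Brunebarbe and Tsimerman \cite{BBT} have since treated the whole Betti stack by means of the stack of logarithmic connections, and have identified the absolute sets with the $\bbQ$-bialgebraic ones. Theorem \ref{thmA1} is close to their results, and we claim only its proof.

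That proof uses none of these tools. Let $X$ be defined over a countable algebraically closed field $k$. By relative GAGA, a holomorphic family of local systems comes locally from a connection defined over a finitely generated $k$-algebra of holomorphic functions. Evaluation at a very general point embeds this algebra in $\bC$, and any two embeddings are conjugate. So almost all of $Z_i$ lies in a single orbit $O$ of $\Aut(\bC/k)$. One checks that $\ol{O^\sigma}$ is irreducible and that
$$Z_i^\sigma\subset \ol{O^\sigma}\subset\ol{S^\sigma},$$
which settles closures and components together. The use of the countability of the conjugates of an absolute object goes back to \cite{S}; see also \cite{V,BW}. Deligne's extension \cite{D}, which we take in a family, also underlies \cite{NS,N,BBT}.

For A2 and A3 we keep the idea of \cite{BLW}: a rigid local system is determined up to finitely many choices by its determinant and its eigenvalues at infinity, so one can compare dimensions with the known case of rank one. For A4 this idea alone is not enough. The argument in \cite{BLW} concludes that $Z$ is itself absolute, which is false for an elliptic curve (Remark \ref{rmkEll}). We obtain A4 as stated by taking for $X'$ a finite \'etale cover of $X\times\bG_m^n$.

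Apart from standard material, we quote relative GAGA (Theorem \ref{thmGAGA}), the description of cohomological rigidity by cocycles from \cite{EG}, and Theorem \ref{thmInput}. The last consists of the facts about rank one and about geometric origin on which \cite{BLW} also depends.

\section{Notation}

Varieties are irreducible, and complex varieties and moduli spaces are identified with their sets of complex points. A bar over a subset denotes its Zariski closure, which for a constructible set is also the Euclidean closure. A \emph{$\bbQ$-pseudo-isomorphism} is a bijection between $\bbQ$-constructible sets with $\bbQ$-constructible graph. A \emph{torsion coset} is a translate of an algebraic subtorus by a point of finite order.

A subset of an irreducible complex analytic space is \emph{thin} if it lies in a countable union of proper closed analytic subsets. Thin sets are meagre, so by Baire's theorem they contain no non-empty open set.

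From now on $X=\ol X\setminus D$, where $\ol X$ is a smooth projective variety and $D$ is a normal crossings divisor with components $D_1,\ldots,D_s$. We put $\Pi=\pi_1(X,x_0)$ and choose a positively oriented loop $\gamma_i\in\Pi$ around each $D_i$. The quotient by conjugation
$$q:R_B(X,r)=\Hom(\Pi,\GL_r)\longrightarrow M_B(X,r),\qquad \rho\mapsto[\rho],$$
is a surjective morphism of affine schemes of finite type defined over $\bQ$. It sends a representation to its semisimplification, and it maps closed conjugation-invariant sets to closed sets.

\section{Absolute sets}

This section fixes the definitions and lists the known results on absolute sets that we use. The operation $L\mapsto L^\sigma$ comes from an equivalence of tensor categories. It therefore commutes with semisimplification, tensor products and determinants. It also commutes with pullback along morphisms of smooth varieties, and $(L^\sigma)^\tau=L^{\tau\sigma}$.

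\begin{defn}\label{defAbs}
A subset $S\subset M_B(X,r)$ is \emph{absolute} if $S^\sigma$ is $\bbQ$-constructible for all $\sigma\in\Aut(\bC)$. An absolute subset $S$ of an absolute set $M$ is \emph{absolute closed in $M$} if moreover $S^\sigma$ is closed in $M^\sigma$ for all $\sigma$. A point $L$ is \emph{absolute} if $\{L\}$ is. The same terms apply to subsets of a product of Betti moduli spaces, with $\sigma$ acting on each factor.
\end{defn}

\begin{rmk}
The original definition in \cite{BW} tests constructibility and closedness on families of local systems over smooth affine bases. It gives the same sets, because such families are pulled back from $R_B$, and $q$ preserves constructible sets and invariant closed sets; compare \cite[\S4.3]{BLW}. Only Definition \ref{defAbs} is used below.
\end{rmk}

Conjugates, Boolean combinations, products and projections of absolute sets are absolute, the last by Chevalley's theorem. Each point of a finite absolute set is absolute, since a finite $\bbQ$-constructible set consists of $\bbQ$-points. A rank one local system of finite order is absolute, since its conjugates have finite order.

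\begin{example}\label{exTorus}
The connection $d+a\,dz/z$ on $\bG_m$ has monodromy $e^{-2\pi ia}$. Hence $\sigma$ acts on each coordinate of $M_B(\bG_m^N,1)=(\bC^*)^N$ by
$$e^{-2\pi ia}\mapsto e^{-2\pi i\sigma(a)}.$$
A torsion coset in $(\bC^*)^N$ is the image under $a\mapsto e^{-2\pi ia}$ of an affine subspace of $\bC^N$ defined over $\bQ$. It is thus stable under every $\sigma$, and so it is absolute.
\end{example}

\begin{theorem}\label{thmInput} Let $V$ be a smooth complex variety.
\begin{enumerate}
\item {\rm(\cite[Theorem 1.3.1]{BW})} An absolute subset of $M_B(V,1)$ is a Boolean combination of torsion cosets. In particular, its torsion points are Zariski dense in it.
\item {\rm(\cite{La})} The closure of a set of torsion points of $(\bC^*)^N$ is a finite union of torsion cosets.
\item {\rm(\cite{BW})} A semisimple local system of geometric origin on $V$ is an absolute point.
\end{enumerate}
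\end{theorem}

\section{Absoluteness via generic orbits}\label{secOrb}

Here we prove Theorem \ref{thmA1}, without using Theorem \ref{thmInput}. Fix a countable algebraically closed field $k\subset\bC$ and a model $(\ol X_k,D_k)$ of $(\ol X,D)$ over $k$, and put $G=\Aut(\bC/k)$. Since $X^g=X$ for $g\in G$, the group $G$ acts on the set $M_B(X,r)$ by $L\mapsto L^g$.

\subsection{The generic orbit of a family}
Let $T=\Spec A$ be an affine $k$-variety. As $k$ is algebraically closed, $T(\bC)$ is an irreducible analytic space. A point $t\in T(\bC)$ is \emph{generic} if the map $t:A\to\bC$ is injective. The non-generic points form a thin set, because $A$ is countable. The generic points form one $G$-orbit, because any isomorphism between countable subfields of $\bC$ extends to an automorphism of $\bC$.

\begin{defn}
An \emph{algebraic family} over $T$ is a vector bundle of rank $r$ on $\ol X_k\times_kT$ with a flat connection relative to $T$ having logarithmic poles along $D_k$. For $t\in T(\bC)$, let $L_t\in M_B(X,r)$ be the semisimplified monodromy of its fiber at $t$. The \emph{generic orbit} of the family is
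$$O=\{L_t\mid t\in T(\bC)\text{ generic}\}.$$
\end{defn}

The map $t\mapsto L_t$ is holomorphic, since solutions of linear differential equations depend holomorphically on parameters. Transporting the family along $\sigma:k\to\sigma(k)$ gives a family for $X^\sigma$ over a $\sigma(k)$-variety $T^\sigma$. The bijection $T(\bC)\to T^\sigma(\bC)$, $t\mapsto\sigma t$, matches the generic points, and the fiber at $\sigma t$ is the conjugate of the fiber at $t$. Logarithmic connections being regular, this means that
\begin{equation}\label{eqEquiv}
L_{\sigma t}=(L_t)^\sigma .
\end{equation}
In particular $O$ is a $G$-orbit, and $O^\sigma$ is the generic orbit of the conjugate family.

\begin{lemma}\label{lemOrb} Let $O$ be the generic orbit of an algebraic family over $T$.
\begin{enumerate}
\item For every $\sigma$, the set $\ol{O^\sigma}$ is irreducible and contains $(L_t)^\sigma$ for all $t\in T(\bC)$.
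\item An absolute set $S$ that meets $O$ contains $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Passing to the conjugate family, we may take $\sigma=\mathrm{id}$. The generic points are dense in $T(\bC)$, so $\ol O$ is the Zariski closure of the image of $T(\bC)$. It is irreducible because $T(\bC)$ is irreducible and $t\mapsto L_t$ is holomorphic.

(2) The sets $S^g$, $g\in G$, are $\bbQ$-constructible, so there are only countably many of them. Each either contains or misses a dense open subset of $\ol O$. Hence there is a countable union $N$ of proper closed subsets of $\ol O$ such that each $S^g$ either contains or misses $\ol O\setminus N$.

Let $t,t'\in T(\bC)$ be generic. The pair $(t,t')$ is a generic point of a closed $k$-subvariety $W\subset T\times_kT$, and the generic points of $W$ are the pairs $(gt,gt')$. The holomorphic maps $W(\bC)\to\ol O$ sending $(u,u')$ to $L_u$ and to $L_{u'}$ have images containing $O$. So the inverse image of $N$ under each is thin, and some generic point $(gt,gt')$ avoids both inverse images. By \eqref{eqEquiv},
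\[
L_t\in S\iff L_{gt}\in S^g\iff L_{gt'}\in S^g\iff L_{t'}\in S.\qedhere
\]
\end{proof}

\subsection{Holomorphic families}
To produce algebraic families we use GAGA with parameters.

\begin{theorem}[{Relative GAGA, see \cite[Theorem C.1.1]{AT}}]\label{thmGAGA}
Let $K$ be a closed polydisc, $R$ the ring of germs of holomorphic functions along $K$, and $P$ a complex projective variety. Analytification is an equivalence from coherent sheaves on $P\times_\bC\Spec R$ to germs of coherent analytic sheaves along $P\times K$.
\end{theorem}

The reference treats projective space, and the case of $P$ follows by embedding. Vector bundles correspond to vector bundles, as one sees from Fitting ideals.

\begin{lemma}\label{lemAlg}
Let $y\mapsto\rho_y$ be a holomorphic map from a complex manifold $Y$ to $R_B(X,r)$. Every $y_0\in Y$ has a connected open neighborhood $B$ for which there are an algebraic family over some $T$ and a map $\phi:B\to T(\bC)$ such that $L_{\phi(y)}=[\rho_y]$ for all $y\in B$, and $\phi(y)$ is generic for all $y$ outside a thin subset of $B$.
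\end{lemma}

\begin{proof}
The $\rho_y$ define a holomorphic vector bundle $E$ on $X\times Y$ with a flat connection $\nabla$ relative to $Y$. We first extend it over $\ol X\times Y$ by the construction of \cite[II.5]{D}. After shrinking $Y$, some ray from $0$ in $\bC$ misses the eigenvalues of all the $\rho_y(\gamma_i)$. Fix a branch of the logarithm off this ray.

Let $U\subset\ol X$ be a polydisc in which $D$ is given by $z_1\cdots z_l=0$. Take a multivalued flat frame $v$ of $E$ on $(U\setminus D)\times Y$, holomorphic in $y$, and let $v\mapsto vC_j(y)$ be its monodromy around $z_j=0$. Each $C_j(y)$ is conjugate to some $\rho_y(\gamma_i)$. So the matrices $\Lambda_j(y)=\frac1{2\pi i}\log C_j(y)$ are defined, commute, and are holomorphic in $y$. The frame
$$e=v\prod_jz_j^{-\Lambda_j(y)}$$
is single-valued, and $\nabla e=-e\sum_j\Lambda_j(y)\,dz_j/z_j$. We extend $E$ over $U\times Y$ by declaring $e$ to be a frame. These extensions glue. Indeed, replacing $v$ by $vC(y)$ replaces $e$ by $eC(y)$; multiplying $z_j$ by a unit $u$ multiplies $e$ by the invertible holomorphic matrix $u^{-\Lambda_j}$; and $z_j^{-\Lambda_j}$ is invertible and holomorphic near any point where $z_j\neq0$.

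Let $K\subset Y$ be a closed polydisc centered at $y_0$, with interior $B$, and let $R$ be as in Theorem \ref{thmGAGA}. Then $E$ comes from a vector bundle on $\ol X\times_\bC\Spec R=\ol X_k\times_k\Spec R$. The connection is algebraic too, because a relative logarithmic connection is an $\cO$-linear splitting of the logarithmic jet sequence
$$0\to E\otimes\Omega^1_{\ol X}(\log D)\to J(E)\to E\to0,$$
whose formation commutes with analytification. Its curvature is $\cO$-linear, and so vanishes algebraically as well.

The bundle and the connection are given by finitely many data and relations. They therefore descend to an algebraic family over $T=\Spec A$ for some finitely generated $k$-subalgebra $A\subset R$, which is a domain since $R$ is. Let $\phi(y):A\to\bC$ be evaluation at $y\in B$. The fiber at $\phi(y)$ analytifies to the restriction of $(E,\nabla)$ to $\ol X\times\{y\}$, so $L_{\phi(y)}=[\rho_y]$. Finally, $\phi(y)$ is generic unless $y$ is a zero of one of the countably many non-zero functions in $A$.
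\end{proof}

\subsection{Closures and irreducible components}

\begin{proof}[Proof of Theorem \ref{thmA1}]
Let $Z$ be an irreducible component of $\ol S$. The irreducible components of $q^{-1}(Z)$ are closed and conjugation-invariant, so one of them maps onto $Z$. Let $Y$ be a resolution of its singularities. This is a connected complex manifold carrying a holomorphic family $\rho_y$ with $Z=\{[\rho_y]\mid y\in Y\}$.

Cover $Y$ by open sets $B$ as in Lemma \ref{lemAlg}. Each has a generic orbit $O_B$, which contains $[\rho_y]$ for all $y\in B$ outside a meagre set. If $B$ and $B'$ overlap, the $G$-orbits $O_B$ and $O_{B'}$ therefore meet, and so are equal. Since $Y$ is connected, all the $O_B$ are one orbit $O$.

The set $S$ contains a dense open subset of $Z$, so it meets $O$. By Lemma \ref{lemOrb}(2) it contains $O$. By Lemma \ref{lemOrb}(1), applied to each $B$, the set $\ol{O^\sigma}$ is irreducible and contains $Z^\sigma$. Thus
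$$Z^\sigma\subset\ol{O^\sigma}\subset\ol{S^\sigma},$$
and $Z^\sigma$ lies in an irreducible component $Z'$ of $\ol{S^\sigma}$. The same argument for $S^\sigma$ and $\sigma^{-1}$ puts $(Z')^{\sigma^{-1}}$ inside a component of $\ol S$. That component contains $Z$, so it equals $Z$. Hence $Z^\sigma=Z'$. By symmetry every component of $\ol{S^\sigma}$ arises in this way, which proves the first assertion.

The components of the closure of a $\bbQ$-constructible set are defined over $\bbQ$. So $\ol S$ and the $Z_i$ are absolute closed in $M_B(X,r)$. If $S$ lies in an absolute set $M$, its closure in $M$ is $\ol S\cap M$, with irreducible components $Z_i\cap M$, and all these sets are absolute closed in $M$. Lastly, if $S\neq\emptyset$, then $(\ol S\cap M)\setminus S$ is absolute and of smaller dimension than $S$. By induction, $S$ is a Boolean combination of absolute closed subsets of $M$. This is A1.
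\end{proof}

\begin{rmk}
Theorem \ref{thmA1} extends to smooth $X$ that are not quasi-projective. Indeed, restriction to a dense affine open subset $U$ is a closed embedding $M_B(X,r)\to M_B(U,r)$ defined over $\bQ$, and it commutes with conjugation.
\end{rmk}

\section{Rigid local systems}

We now deduce Theorem \ref{thmMain}. The comparison of dimensions from \cite[\S6]{BLW} is needed on two different varieties, so we state it separately.

\subsection{Comparison with rank one}
By a \emph{finite correspondence} we mean an absolute set $\Gamma\subset M_B(X,r)\times M_B(V,1)$, with $V$ a smooth variety, whose two projections have finite fibers. We write $\Gamma(S)$ and $\Gamma^{-1}(W)$ for the image of $S$ and the inverse image of $W$ under this relation. Both operations preserve absoluteness and finiteness, and neither raises the dimension of a constructible set.

\begin{prop}\label{propCorr}
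Let $\Gamma$ be a finite correspondence and $M$ its projection to $M_B(X,r)$.
\begin{enumerate}
\item If $(L,\chi)\in\Gamma$, then $L$ is absolute if and only if $\chi$ is torsion.
\item A2 is true for $M$.
\item If $V=\bG_m^N$ and $\Sigma\subset M$ is a set of absolute points, then $\ol\Sigma\cap M$ is absolute.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If one of $L,\chi$ is absolute, the other lies in a finite absolute set and is absolute too. By Theorem \ref{thmInput}(1), $\chi$ is absolute exactly when it is torsion.

(2) Let $S\subset M$ be absolute. By Theorem \ref{thmA1} we may assume $S$ irreducible. Let $S'$ be the closure in $S$ of its set of absolute points. By (1), $\Gamma(S')$ contains all torsion points of $\Gamma(S)$, so it is dense in $\Gamma(S)$ by Theorem \ref{thmInput}(1). Hence
$$\dim S'=\dim\Gamma(S')=\dim\Gamma(S)=\dim S,$$
and $S'=S$.

(3) We may assume $\ol\Sigma$ irreducible. By (1), the set $\Gamma(\Sigma)$ consists of torsion points. Its closure $W$ is absolute by Theorem \ref{thmInput}(2) and Example \ref{exTorus}. The absolute set $S=\Gamma^{-1}(W)$ contains $\Sigma$, and
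$$\dim S\le\dim W\le\dim\Gamma(\ol\Sigma)\le\dim\ol\Sigma.$$
So $\ol\Sigma$ is an irreducible component of $\ol S$, and it is absolute by Theorem \ref{thmA1}.
\end{proof}

\subsection{Determinant and eigenvalues}

\begin{defn}
Let $j:X\to\ol X$ be the inclusion. A simple local system $L$ is \emph{cohomologically rigid} if $\mathbb H^1(\ol X,j_{!*}End^0(L))=0$, where $End^0$ stands for endomorphisms of trace zero.
\end{defn}

For $L=[\rho]$, this group consists of the classes in $H^1(\Pi,\mathfrak{sl}_r)$ that vanish on each loop $\gamma_i$; see the proof of \cite[Proposition 2.3]{EG} and \cite[Remark 2.4]{EG}, where this computation makes no use of quasi-unipotence. So a simple $\rho$ is cohomologically rigid if and only if every cocycle $u:\Pi\to\mathfrak{sl}_r$ for $\Ad\rho$ satisfying
\begin{equation}\label{eqCoc}
u(\gamma_i)\in\operatorname{im}(\Ad\rho(\gamma_i)-1),\qquad i=1,\ldots,s,
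\end{equation}
is a coboundary.

For the rest of the paper $M=M_B^{cohrig}(X,r)$. Identify $M_B(X\times\bG_m^{rs},1)$ with $M_B(X,1)\times(\bC^*)^{rs}$. Let $\Gamma$ be the set of pairs $(L,(\det L,\lambda))$ in which $L=[\rho]\in M$ and, for each $i$, the coordinates $\lambda_{i1},\ldots,\lambda_{ir}$ of $\lambda$ list the eigenvalues of $\rho(\gamma_i)$ with multiplicity, in any order.

\begin{lemma}\label{lemGamma}
The set $M$ is absolute, and $\Gamma$ is a finite correspondence.
\end{lemma}

\begin{proof}
A cocycle is determined by its values on finitely many generators of the finitely presented group $\Pi$. So simplicity and the criterion above are first-order conditions on $\rho$ with rational coefficients, and $M$ is $\bbQ$-constructible by Chevalley's theorem. The group $\mathbb H^1(\ol X,j_{!*}End^0(L))$ is computed by the algebraic de Rham complex of the minimal extension of the corresponding $\mathcal D$-module, so its vanishing is preserved by $\sigma$. Thus $M^\sigma=M_B^{cohrig}(X^\sigma,r)$, and $M$ is absolute.

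If the residue of a logarithmic connection along a component of $D$ has eigenvalues $a_1,\ldots,a_r$, the monodromy around that component has eigenvalues $e^{-2\pi ia_1},\ldots,e^{-2\pi ia_r}$ \cite[II.3.11]{D}. Conjugating the connection replaces $a_j$ by $\sigma(a_j)$. By Example \ref{exTorus}, $\Gamma^\sigma$ is therefore the set defined in the same way as $\Gamma$ for $X^\sigma$. This set is $\bbQ$-constructible, so $\Gamma$ is absolute.

The first projection of $\Gamma$ clearly has finite fibers. For the second, note that prescribing $\lambda$ leaves finitely many choices for the conjugacy classes of the $\rho(\gamma_i)$. Let $H\subset R_B(X,r)$ be the locally closed subscheme on which these classes and the determinant are fixed. Its tangent space at $\rho$ is the space of cocycles satisfying \eqref{eqCoc}, and the tangent space to the conjugation orbit of $\rho$ is the space of coboundaries. If $[\rho]\in M$ the two agree, so the orbit is open in $H$. Since $H$ is noetherian, it has only finitely many open orbits.
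\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thmMain}]
(A1): This is a case of Theorem \ref{thmA1}.

(A2): Apply Proposition \ref{propCorr}(2) to $\Gamma$.

(A3): By Proposition \ref{propCorr}(1), a point of $M$ is absolute if and only if it is quasi-unipotent. Points of geometric origin are absolute by Theorem \ref{thmInput}(3). So A3 says exactly that the quasi-unipotent points of $M$ are of geometric origin.

(A4): We turn the determinant into monodromy at infinity on an auxiliary variety. Let $h:\Pi\to\bZ^n$ be the projection onto $H_1(X,\bZ)$ modulo torsion, and choose $\alpha_1,\ldots,\alpha_n\in\Pi$ mapping to the standard basis. The homomorphism
$$\Pi\times\bZ^n\longrightarrow\Pi\times\bZ^n=\pi_1(X\times\bG_m^n),\qquad(\gamma,b)\mapsto(\gamma,h(\gamma)+rb),$$
is injective with image of index $r^n$. By the Riemann existence theorem it is induced by a finite \'etale cover $p:X'\to X\times\bG_m^n$ with $\pi_1(X')=\Pi\times\bZ^n$. The formula
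$$\Psi(\rho)(\gamma,b)=\rho(\gamma)\prod_{j=1}^n\big(\det\rho(\alpha_j)\big)^{b_j}$$
defines a morphism $\Psi:M_B(X,r)\to M_B(X',r)$ over $\bQ$. Restriction to $\Pi\times\{0\}$ is a left inverse, so $\Psi$ is a closed embedding.

Let $F\subset M_B(X,1)$ be the group of characters trivial on all the $\alpha_j$. It is finite, hence absolute. View $c\in(\bC^*)^n=M_B(\bG_m^n,1)$ as a character of $\bZ^n$. Twisting by a character does not change $End^0$, so it preserves $M$. Hence every $L=[\rho]\in M$ can be written as
\begin{equation}\label{eqDec}
L=L_0\otimes(c\circ h),\qquad L_0\in M,\quad \det L_0\in F,
\end{equation}
in exactly $r^n$ ways, one for each solution of the equations $c_j^r=\det\rho(\alpha_j)$. Evaluating on $(\gamma,b)$ shows that for each of them
$$\Psi(L)=p^*(L_0\boxtimes c).$$

Now define $\Gamma'\subset M_B(X',r)\times M_B(\bG_m^{rs+n},1)$ by
$$\Gamma'=\Big\{\big(p^*(L_0\boxtimes c),(\lambda,c)\big)\ \Big|\ (L_0,(\delta,\lambda))\in\Gamma,\ \delta\in F,\ c\in(\bC^*)^n\Big\}.$$
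It is absolute, because $(\Gamma')^\sigma$ is given by the same formula in terms of $\Gamma^\sigma$, $F^\sigma$ and $p^\sigma$. Its first projection has image $\Psi(M)$ and finite fibers, by \eqref{eqDec} and the injectivity of $\Psi$. Its second projection has finite fibers by Lemma \ref{lemGamma}, as $F$ is finite. So Proposition \ref{propCorr} applies to $\Gamma'$, this time with $V$ a torus.

By part (1) of that proposition, $\Psi(L)$ is absolute if and only if $(\lambda,c)$ is torsion. By \eqref{eqDec}, $c$ is torsion if and only if $\det L$ has finite order. In that case, $\lambda$ is torsion if and only if the eigenvalues of $L$ at infinity are roots of unity. So $\Psi(L)$ is absolute exactly when $L$ is quasi-unipotent, that is, when $L$ is absolute.

Let finally $\Sigma\subset M$ be a set of absolute points, and let $Z=\ol\Sigma\cap M$. This set is $\bbQ$-constructible, since $\Sigma$ consists of $\bbQ$-points. As $\Psi$ is a closed embedding,
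$$\Psi(Z)=\ol{\Psi(\Sigma)}\cap\Psi(M),$$
which is absolute by Proposition \ref{propCorr}(3). Thus $\Psi:Z\to\Psi(Z)$ is the $\bbQ$-pseudo-isomorphism required in A4.
\end{proof}

\begin{rmk}\label{rmkEll}
The set $Z$ need not be absolute in $M_B(X,r)$. Let $X$ be an elliptic curve and $r=1$, so that $M=M_B(X,1)=(\bC^*)^2$. The subtorus $Z=\bC^*\times\{1\}$ is the closure of its torsion points, which are absolute. However, absolute subtori are pulled back from morphisms to semi-abelian varieties (by \cite{BW}, as recalled in \cite[\S4.4]{BLW}), so here they have dimension $0$ or $2$. The proof of A4 in \cite{BLW} uses part (2) of the last proposition of \cite[\S5.5]{BLW}, according to which every torsion coset in $M_B(X,1)\times(\bC^*)^{rs}$ has absolute inverse image. This example shows that the assertion fails in the factor $M_B(X,1)$, which is why we pass to $X'$.
\end{rmk}

\end{document}
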